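\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\dist}{\mathsf{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathsf{Prob}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\LRC}{\mathrm{LRC}}

\begin{document}

\title{A Short Proof of Roth's Asymptotic Bounds\\
for Locally Repairable Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short, elementary proof is given of Roth's two asymptotic upper bounds
on the rate of locally repairable codes (LRCs) with disjoint repair
groups. Both bounds follow from the existence of a Hamming sphere, of
nearly prescribed radius, that holds sufficiently many codewords. The
center of this sphere is built greedily from one averaging inequality.
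The proof needs neither an ambient linear code nor large deviations
theory, and it shows that the bounds remain valid when the recovery
functions are nonlinear.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Throughout, $F$ is a finite field with $q$ elements and
$[N] = \{1,2,\ldots,N\}$. We write $(\bm{y})_J$ for the restriction of a
word $\bm{y} \in F^N$ to a set $J \subseteq [N]$, and
$\dist(\cdot,\cdot)$ for Hamming distance. A code of length $N$ is a
nonempty set $C \subseteq F^N$. A code with only one word is assigned
minimum distance $\infty$.

A code $C$ is an \emph{all-disjoint locally repairable code} (LRC) with
locality $n-1$ if $[N]$ is partitioned into \emph{repair groups} of size
at most $n$ so that, on $C$, each entry is a function of the other
entries in its group. If these \emph{recovery functions} are linear,
then $C$ is called \emph{linearly recoverable}. Both properties are
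preserved when we pass to a subcode or delete whole repair groups.

Let $(C_i)_{i=1}^\infty$ be codes with strictly increasing lengths $N_i$
and with minimum distances $d_i$. This sequence has \emph{rate}
$\varlimsup_i (\log_q |C_i|)/N_i$ and \emph{relative minimum distance}
(r.m.d.) $\varliminf_i d_i/N_i$. It is an
\emph{all-disjoint $(\delta,n)$-LRC sequence} if its r.m.d.\ is at least
$\delta$ and its members are all-disjoint LRCs with locality $n-1$.
As in~\cite{Roth}, $R_\opt(\delta)$ is the supremum of the rates of
arbitrary code sequences whose r.m.d.\ is at least $\delta$. The
quantity $R_\opt(\delta,\omega)$ is defined in the same way, under the
added requirement that all the words of $C_i$ have a common weight
$w_i$, where $w_i/N_i \to \omega$. We assume that
$\delta \in [0,(q-1)/q]$.

The first general bounds on LRCs, which do not depend on $q$, are due to
Gopalan \emph{et al.}~\cite{GHSY} and to Papailiopoulos and
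Dimakis~\cite{PD}. Using shortening, Cadambe and Mazumdar~\cite{CM}
showed that the rate $R$ of a $(\delta,n)$-LRC sequence, with or without
disjoint groups, satisfies
\begin{equation}
\label{eq:CM}
R \le \inf_{0 \le \tau < 1-\delta}
\left\{ \tau \cdot \frac{n-1}{n}
+ (1-\tau) \cdot R_\opt\Bigl(\frac{\delta}{1-\tau}\Bigr) \right\}.
\end{equation}
For linear codes, refinements appear in~\cite{ABHMT} and a
sphere-packing bound appears in~\cite{WZL}. Recent linear-programming
bounds for finite lengths can be found in~\cite{KX} and~\cite{LWX}.

In the other direction, a Gilbert--Varshamov argument~\cite{CM,TBF}
produces all-disjoint $(\delta,n)$-LRC sequences of rate at least
$R_0(\delta,n)$, where, for $\omega \ge 0$,
\begin{equation}
\label{eq:R0}
R_0(\omega,n) = \sup_{z \in (0,1]}
\left\{ 1 + \omega \log_q z
- \frac{1}{n} \log_q \Bigl( (1+(q-1)z)^n + (q-1)(1-z)^n \Bigr) \right\}.
\end{equation}
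(In~\cite{Roth}, this function is written as
$(n-1)/n - \lambda(\omega,n)$.)

The two main results of Roth~\cite[Theorems~1 and~2]{Roth} use $R_0$ to
bound the rate from \emph{above}. They are the linearly recoverable
cases of the next two theorems. The first theorem turns any given upper
bound into a new one.

\begin{theorem}
\label{thm:bound1}
Let $\mathcal{F}$ be either the family of all-disjoint LRCs over $F$
with locality $n-1$, or its subfamily of linearly recoverable codes.
Suppose that, for each $\theta' \in [0,(q-1)/q]$, no sequence of codes
from $\mathcal{F}$ with r.m.d.\ at least $\theta'$ has rate above
$R_\LRC(\theta',n)$. Then every sequence of codes from $\mathcal{F}$
with r.m.d.\ at least $\delta$ has rate at most
\[
R_1(\delta,n) = \inf_{\tau,\theta,\theta'}
\Bigl\{ \tau \cdot R_0(\theta/2,n)
+ (1-\tau) \cdot R_\LRC(\theta',n) \Bigr\},
\]
where $\tau \in (0,1)$ and $\theta,\theta' \in [0,(q-1)/q]$ are
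subject to
\begin{equation}
\label{eq:theta}
\tau \theta + (1-\tau)\theta' = \delta .
\end{equation}
\end{theorem}

The choice $\theta = 0$ and $R_\LRC(\cdot,n) = R_\opt(\cdot)$
corresponds to~(\ref{eq:CM}). The choice $\theta = \theta' = \delta$
gives, as $\tau \to 1$, the sphere-packing bound
$R \le R_0(\delta/2,n)$. The second theorem is a bound of the
Bassalygo--Elias type.

\begin{theorem}
\label{thm:bound2}
Every all-disjoint $(\delta,n)$-LRC sequence over $F$, linearly
recoverable or not, has rate at most
\[
R_2(\delta,n) = \inf_{\omega \in [\delta/2,(q-1)/q]}
\Bigl\{ R_0(\omega,n) + R_\opt(\delta,\omega) \Bigr\}.
\]
\end{theorem}

The proof in~\cite{Roth} embeds the LRC in a product of linear codes of
redundancy one, and averages over translates within that product. It
must then estimate the volume of a ball in the product. For groups of
equal size, this is done with the MacWilliams identities and
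Cram\'er's theorem. Groups of unequal sizes lead to a max--min problem,
which is solved with Lagrange multipliers and the Kuhn--Tucker
conditions~\cite[Appendix~B]{Roth}. To pass from balls to spheres in
Theorem~\ref{thm:bound2}, a monotonicity theorem of~\cite{BCCST} for
$R_\opt(\delta,\cdot)$ is also extended to all~$q$
\cite[Appendix~A]{Roth}.

The proof below uses none of these steps. It works on the given code and
constructs a sphere that holds many codewords, using only the Jensen and
Cauchy--Schwarz inequalities and the monotonicity of $\ell_p$ norms.
Linearity plays no role in it. To our knowledge, the resulting extension
to nonlinear recovery is new for general $q$ and $n$; the cases $n = 2$
and $(q,n) = (2,3)$ are handled by a separate method
in~\cite[Section~V]{Roth}. We do not discuss the weaker bounds for
intersecting groups in~\cite[Section~VI]{Roth}.

Several ingredients have known sources. Counting pairs of codewords that
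agree on a set of coordinates is the method of binomial moments of
Ashikhmin and Barg~\cite{AB} (see also~\cite{CZ}); it is applied to
single repair groups in~\cite{KX} and~\cite{LWX}. Our greedy rule borrows
the quadratic potential of Blackwell's approachability
theorem~\cite{Blackwell}, in the form known as
drift-plus-penalty~\cite{Neely}. Once the sphere is found, the two
theorems are deduced as in~\cite{Roth}, where the first one is based on
the shortening method of Laihonen and Litsyn~\cite{LL}.

Section~\ref{sec:tool} contains the averaging inequality,
Section~\ref{sec:sphere} constructs the sphere, and
Section~\ref{sec:proofs} completes the proofs.

\section{An averaging tool}
\label{sec:tool}

For $z \in (0,1]$, let
\[
\bm{v}(z) = \frac{1}{q}
\bigl( 1+(q-1)z,\; 1-z,\; \ldots,\; 1-z \bigr) \in \mathbb{R}^q .
\]
In terms of the $\ell_n$ norm, definition~(\ref{eq:R0}) reads
\begin{equation}
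\label{eq:norm}
R_0(\omega,n) = \sup_{z \in (0,1]}
\bigl\{ \omega \log_q z - \log_q \|\bm{v}(z)\|_n \bigr\}.
\end{equation}
Since $\|\bm{v}(1)\|_n = 1$ and $\|\bm{v}(z)\|_n \ge 1/q$, we have
$0 \le R_0(\omega,n) \le 1$. Letting $z \to 0$ shows that
$R_0(0,n) \ge (n-1)/n$. As a supremum of affine functions,
$R_0(\cdot,n)$ is convex, and hence continuous on $(0,\infty)$.

\begin{lemma}
\label{lem:average}
Let $C$ be an all-disjoint LRC with locality $n-1$, let $J$ be a union
of its repair groups, and let $\omega \in [0,(q-1)/q]$. For every real
$z > 0$ there is a word $\bm{y} \in F^{|J|}$ such that
\[
\frac{1}{|C|} \sum_{\bm{c} \in C}
z^{\dist((\bm{c})_J,\bm{y}) - \omega |J|}
\ge q^{-|J| R_0(\omega,n)} .
\]
\end{lemma}

\begin{proof}
Let $\bm{c}$ be uniform on $C$. It suffices to prove the inequality in
expectation, for some random word $\bm{y}$ that is independent
of~$\bm{c}$.

If $z \ge 1$, take $\bm{y}$ uniform on $F^{|J|}$. The exponent of $z$
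then has mean $((q-1)/q - \omega)|J| \ge 0$. By Jensen's inequality the
expectation is at least $1$, which is enough.

If $z < 1$, take $\bm{y} = (\bm{c}')_J$, where $\bm{c}'$ is an
independent copy of $\bm{c}$. Form a random set $T \subseteq J$ by
including each coordinate, independently of everything else, with
probability $1-z$. This set avoids $e$ given coordinates with
probability $z^e$, so
\[
\E\, z^{\dist((\bm{c})_J,\bm{y})}
= \Prob \bigl\{ (\bm{c})_T = (\bm{c}')_T \bigr\} .
\]
Let $g(T)$ be the number of repair groups contained in $T$. In each of
them, one entry is determined by the others. Thus, for fixed $T$, the
word $(\bm{c})_T$ takes at most $q^{|T|-g(T)}$ values, and by
Cauchy--Schwarz it equals its independent copy with probability at least
$q^{g(T)-|T|}$. The expectation of $q^{g(T)-|T|}$ factors over the
groups in $J$, and a group of size $s \le n$ contributes
\[
\Bigl( z + \frac{1-z}{q} \Bigr)^s + (q-1) \Bigl( \frac{1-z}{q} \Bigr)^s
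= \|\bm{v}(z)\|_s^s \ge \|\bm{v}(z)\|_n^s .
\]
(The second summand accounts for the extra factor $q$ when the whole
group lies in $T$.) Hence, by~(\ref{eq:norm}),
\[
\E\, z^{\dist((\bm{c})_J,\bm{y}) - \omega|J|}
\ge \bigl( z^{-\omega} \|\bm{v}(z)\|_n \bigr)^{|J|}
\ge q^{-|J| R_0(\omega,n)} . \qedhere
\]
\end{proof}

\section{Spheres with many codewords}
\label{sec:sphere}

Sorting the terms in Lemma~\ref{lem:average} by distance yields a sphere
that makes a large contribution to the sum, but gives no control over
its radius. We therefore apply the lemma to short segments, one after
another. We use $z < 1$ when the radius accumulated so far is above its
target, and $z > 1$ when it is below.

\begin{proposition}
\label{prop:sphere}
Let $C$ be an all-disjoint LRC with locality $n-1$, let $I$ be a union
of its repair groups with $|I| = t > 0$, and let
$\omega \in [0,(q-1)/q]$. There exist a word $\bm{y} \in F^t$ and an
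integer $w = \omega t + o(t)$ such that
\[
\bigl| \{ \bm{c} \in C \,:\, \dist((\bm{c})_I,\bm{y}) = w \} \bigr|
\ge |C| \cdot q^{-t R_0(\omega,n) - o(t)} .
\]
The bounds on the $o(t)$ terms depend only on $t$, $q$, and $n$.
\end{proposition}

\begin{proof}
Write $R_0 = R_0(\omega,n)$ and $L = n + \lceil t^{1/3} \rceil$. Pack
the groups in $I$ into segments $J_1, \ldots, J_m$ of at most $L$
coordinates each, opening a new segment only when the next group does
not fit. Every segment but the last has more than $L - n$ coordinates,
so $m \le t^{2/3} + 1$.

Start with $D_0 = C$ and $u_0 = 0$. For $k = 1, \ldots, m$, we choose a
word $\bm{y}_k$ and an integer $e_k \in [0,|J_k|]$, and set
\[
D_k = \bigl\{ \bm{c} \in D_{k-1} \,:\,
\dist((\bm{c})_{J_k},\bm{y}_k) = e_k \bigr\},
\qquad
u_k = u_{k-1} + \frac{e_k - \omega |J_k|}{L} .
\]
The word $\bm{y}_k$ is given by Lemma~\ref{lem:average}, applied to
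$D_{k-1}$ and $J_k$ with $z = q^{-2u_{k-1}/L}$. The integer $e_k$ is the
distance that contributes the most to the sum in that lemma. There are
at most $L+1$ possible distances, so
\[
|D_k| \cdot q^{-2u_{k-1}(u_k - u_{k-1})}
\ge \frac{|D_{k-1}| \cdot q^{-|J_k| R_0}}{L+1} .
\]
In particular, $D_k$ is nonempty. Since $|u_k - u_{k-1}| \le 1$, we have
$u_k^2 - u_{k-1}^2 \le 2u_{k-1}(u_k - u_{k-1}) + 1$. Taking logarithms,
we obtain
\[
\log_q \frac{|D_{k-1}|}{|D_k|} + u_k^2 - u_{k-1}^2
\le |J_k| R_0 + 1 + \log_q (L+1) .
\]
The sum over $k$ telescopes to
\begin{equation}
\label{eq:telescope}
\log_q \frac{|C|}{|D_m|} + u_m^2
\le t R_0 + m \bigl( 1 + \log_q (L+1) \bigr) = t R_0 + o(t) .
\end{equation}

Let $\bm{y}$ be the word that equals $\bm{y}_k$ on each $J_k$, and let
$w = e_1 + \cdots + e_m$. Every $\bm{c} \in D_m$ satisfies
$\dist((\bm{c})_I,\bm{y}) = w$. Both terms on the left-hand side
of~(\ref{eq:telescope}) are nonnegative. Dropping the second gives the
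required lower bound on $|D_m|$. Dropping the first gives
$u_m^2 = O(t)$, and therefore $|w - \omega t| = L |u_m| = O(t^{5/6})$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:bound1} and~\ref{thm:bound2}}
\label{sec:proofs}

In both proofs, $(C_i)_{i=1}^\infty$ is the given sequence, with lengths
$N_i$, minimum distances $d_i$, and rate $R$. After passing to a
subsequence, we may assume that $(\log_q |C_i|)/N_i \to R$.

\begin{proof}[Proof of Theorem~\ref{thm:bound1}]
Fix $\tau$, $\theta$, and $\theta'$ that satisfy~(\ref{eq:theta}). Fix
also $\omega \in (0,\theta/2)$ if $\theta > 0$, and let $\omega = 0$ if
$\theta = 0$. Choose a union $I_i$ of repair groups of $C_i$ whose size
$t_i$ satisfies $\tau N_i \le t_i < \tau N_i + n$.

We claim that, for large $i$, there is a subcode $C_i^* \subseteq C_i$
whose restrictions to $I_i$ all lie on one sphere of radius $w_i$, where
\begin{equation}
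\label{eq:subcode}
|C_i^*| \ge |C_i| \cdot q^{-t_i R_0(\omega,n) - o(N_i)},
\qquad
w_i = \omega t_i + o(N_i),
\qquad
2 w_i < d_i .
\end{equation}
For $\theta > 0$, this is Proposition~\ref{prop:sphere}; the last
inequality holds because $2\omega\tau < \theta\tau \le \delta$. For
$\theta = 0$, take $w_i = 0$ and keep the codewords with the most
frequent restriction to $I_i$. As $I_i$ contains at least $t_i/n$
groups, the number of restrictions is at most
$q^{t_i(n-1)/n} \le q^{t_i R_0(0,n)}$, so the claim holds in this case
too.

Two words of $C_i^*$ differ in at most $2w_i$ coordinates of $I_i$.
Deleting $I_i$ therefore leaves a code of size $|C_i^*|$, length
$N_i - t_i$, and minimum distance at least $d_i - 2w_i > 0$. This code
belongs to $\mathcal{F}$, since only whole groups were deleted.
Moreover,
\[
\varliminf_{i \to \infty} \frac{d_i - 2w_i}{N_i - t_i}
\ge \frac{\delta - 2\omega\tau}{1-\tau} \ge \theta' .
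\]
Along a subsequence on which $N_i - t_i$ strictly increases, these codes
thus have rate at most $R_\LRC(\theta',n)$. By~(\ref{eq:subcode}),
\[
R \le \tau \cdot R_0(\omega,n) + (1-\tau) \cdot R_\LRC(\theta',n) .
\]
If $\theta = 0$, we are done. Otherwise, let $\omega \to \theta/2$ and
use the continuity of $R_0(\cdot,n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound2}]
Fix $\omega \in [\delta/2,(q-1)/q]$ and apply
Proposition~\ref{prop:sphere} to $C_i$ with $I = [N_i]$. Subtract the
center of the sphere from each codeword that lies on it. The result is a
code of constant weight $\omega N_i + o(N_i)$, with minimum distance at
least $d_i$ and size at least
$|C_i| \cdot q^{-N_i R_0(\omega,n) - o(N_i)}$. By the definition of
$R_\opt(\delta,\omega)$, it follows that
$R - R_0(\omega,n) \le R_\opt(\delta,\omega)$.
\end{proof}

\begin{remark}
The only algebraic operation performed on words was the subtraction in
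the last proof, which can be done in $\mathbb{Z}/q\mathbb{Z}$. The
versions of both theorems for arbitrary recovery functions therefore
hold over every alphabet of size $q \ge 2$.\qed
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABHMT}
A.~Agarwal, A.~Barg, S.~Hu, A.~Mazumdar, and I.~Tamo,
``Combinatorial alphabet-dependent bounds for locally recoverable
codes,'' \emph{IEEE Trans.\ Inf.\ Theory}, 64 (2018), 3481--3492.

\bibitem{AB}
A.~Ashikhmin and A.~Barg,
``Binomial moments of the distance distribution: bounds and
applications,'' \emph{IEEE Trans.\ Inf.\ Theory}, 45 (1999), 438--452.

\bibitem{BCCST}
C.~Bachoc, V.~Chandar, G.~Cohen, P.~Sol\'e, and A.~Tchamkerten,
``On bounded weight codes,''
\emph{IEEE Trans.\ Inf.\ Theory}, 57 (2011), 6780--6787.

\bibitem{Blackwell}
D.~Blackwell,
``An analog of the minimax theorem for vector payoffs,''
\emph{Pacific J.\ Math.}, 6 (1956), 1--8.

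\bibitem{CM}
V.~R.~Cadambe and A.~Mazumdar,
``Bounds on the size of locally recoverable codes,''
\emph{IEEE Trans.\ Inf.\ Theory}, 61 (2015), 5787--5794.

\bibitem{CZ}
H.~Cohn and Y.~Zhao,
``Energy-minimizing error-correcting codes,''
\emph{IEEE Trans.\ Inf.\ Theory}, 60 (2014), 7442--7450.

\bibitem{GHSY}
P.~Gopalan, C.~Huang, H.~Simitci, and S.~Yekhanin,
``On the locality of codeword symbols,''
\emph{IEEE Trans.\ Inf.\ Theory}, 58 (2012), 6925--6934.

\bibitem{KX}
M.-H.~Kang and M.~Xiong,
``Linear programming bounds for locally recovery codes II,''
arXiv:2609.16044 (2026).

\bibitem{LL}
T.~Laihonen and S.~Litsyn,
``On upper bounds for minimum distance and covering radius of non-binary
codes,'' \emph{Des.\ Codes Cryptogr.}, 14 (1998), 71--80.

\bibitem{LWX}
S.~Li, H.~Wei, and M.~Xiong,
``Moment-based linear programming bounds for locally recoverable
codes,'' arXiv:2608.05758 (2026).

\bibitem{Neely}
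M.~J.~Neely,
\emph{Stochastic Network Optimization with Application to Communication
and Queueing Systems}, Morgan \& Claypool, 2010.

\bibitem{PD}
D.~S.~Papailiopoulos and A.~G.~Dimakis,
``Locally repairable codes,''
\emph{IEEE Trans.\ Inf.\ Theory}, 60 (2014), 5843--5855.

\bibitem{Roth}
R.~M.~Roth,
``Asymptotic bounds on the rate of locally repairable codes,''
arXiv:2010.14492 (2020).

\bibitem{TBF}
I.~Tamo, A.~Barg, and A.~Frolov,
``Bounds on the parameters of locally recoverable codes,''
\emph{IEEE Trans.\ Inf.\ Theory}, 62 (2016), 3070--3083.

\bibitem{WZL}
A.~Wang, Z.~Zhang, and D.~Lin,
``Bounds for binary linear locally repairable codes via a sphere-packing
approach,'' \emph{IEEE Trans.\ Inf.\ Theory}, 65 (2019), 4167--4179.

\end{thebibliography}

\end{document}
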